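\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\setlist{nosep}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}

\title{Monotone Arguments and Interlacing in Lambert Series Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raghava's interlacing theorem for the Lambert series obtained by sampling the cube of Euler's product. Their zeros are negative and simple, the zeros for different shifts interlace strictly, and their quotients have partial-fraction expansions with positive weights. The proof rests on one elementary lemma: solving \(g'+bg=f\) with \(g(0)=zg(1)\) preserves a class of plane curves with monotone argument. No modular transformation, Laplace transform or total positivity is needed. The same lemma shows how the poles move with the parameter \(q\), which previously required a theorem on cardinal \(L\)-splines.
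\end{abstract}

\section{Introduction}

\subsection{The sampled series and the interlacing theorem}
Let \(\Phi(x)=\prod_{n\ge1}(1-x^n)\) be Euler's product, and put \(G(v)=e^{-v}\Phi(e^{-v})^3\) for \(v>0\). Given a step \(t>0\) and a shift \(x>0\), form the series
\begin{equation}\label{eq:A}
 A_x(z)=\sum_{m\ge0}z^m\,G\bigl(t(m+x)\bigr),
\end{equation}
which continues meromorphically to \(\CC\). For an integer \(a\ge2\) and \(0<q<1\), take \(t=-a\log q\) and define
\begin{equation}\label{eq:J}
 J(z,q)=\frac{A_{1/a}(z)}{A_1(z)},\qquad T(q)=J(0,q),\qquad
 W_d(q)=\frac1d\sum_{\omega^d=1}J(\omega,q)\quad(d\ge1).
\end{equation}

\paragraph{Raghava's interlacing theorem.}
The main result of \cite{Raghava} is the following. For \(0<x\le1\) the function \(A_x\) has infinitely many zeros, all negative and simple, and each moves strictly to the left as \(x\) grows. The zeros \(-v_i\) and the poles \(-u_i\) of \(J\) satisfy
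\[
 0<v_1<u_1<v_2<u_2<\cdots,
\]
and with suitable weights \(w_i>0\),
\[
 J(z,q)=T(q)+\sum_{i\ge1}\frac{w_iz}{z+u_i},\qquad
 W_d(q)=T(q)+\sum_{i\ge1}\frac{w_i}{1-(-u_i)^d}.
\]
Moreover \(u_i'(q)\le-au_i(q)/q\). Hence the averages of odd order are analytic and exceed \(T\) on \((0,1)\), while those of even order have only simple poles there, with positive residues.

We prove all of this. Theorem~\ref{thm:zeros} contains \cite[Theorem~6.2]{Raghava}, and Theorem~\ref{thm:J} is \cite[Theorem~7.1]{Raghava}. Theorems~\ref{thm:motion} and~\ref{thm:averages} contain \cite[Theorem~7.2 and Corollary~7.4]{Raghava}. We do not treat the other results of that paper, such as its asymptotic formulas for general powers of \(\Phi\).

\subsection{The sector inequality}
The proof starts away from the real axis. We show that
\begin{equation}\label{eq:sector}
 \im\bigl(A_x(z)\overline{A_y(z)}\bigr)\ge0,\qquad
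 \im\bigl(zA_y(z)\overline{A_x(z)}\bigr)\ge0
 \qquad(0<x<y\le1,\ \im z>0).
\end{equation}
For fixed \(z\), the curve \(x\mapsto A_x(z)\) is a limit of finite exponential sums, each obtained from the previous one by solving a first-order equation. Lemma~\ref{lem:turn} shows that all these curves turn clockwise through an angle of at most \(\arg z\), and \eqref{eq:sector} follows.

These weak inequalities are all that has to survive the limit. Expanding them at a zero of \(A_x\) shows that the zero is negative and simple and belongs to no other shift. The quotient \(A_x/A_y\) then has a positive partial-fraction expansion, from which we read off both the interlacing and the existence of infinitely many zeros.

\subsection{Relation to earlier work}
The only earlier proof we know is that of \cite{Raghava}. It evaluates the Laplace transform of \(G\) by the transformation law of \(\eta\) and deduces that a sequence of kernels derived from \(G\) are P\'olya frequency functions. It then uses the Aissen--Schoenberg--Whitney--Edrei theorem for the location of the zeros, a halving of the step for their simplicity, and variation diminution for their monotonicity. The motion of the poles comes from a theorem of Micchelli and Sharma \cite{MS}, and the existence of a pole of \(W_2\) comes from Poisson summation and Bessel asymptotics. None of these tools is used below.

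The finite sums in our proof are classical. They are the exponential Euler \(L\)-splines of \cite{Micchelli,MS}, and \cite[Corollary~7.4]{Raghava} uses the same approximation at \(x=1\). Truncations of this kind also appear in \cite[Section~5]{BPY}. In the polynomial case, exponential Euler splines were studied as plane curves by de Boor \cite{deBoor} and by Jetter, Riemenschneider and Sivakumar \cite{JRS}, and Schoenberg \cite{Schoenberg} constructed them by a recursion. The idea of following the argument along such a curve belongs to that literature. Kloos \cite{Kloos} locates zeros of Zak transforms by passing from finite to infinite type, with a count of sign changes in the finite case.

Our contribution is the route through Lemmas~\ref{lem:turn} and~\ref{lem:zeros}, and the second use of Lemma~\ref{lem:turn} for the motion of the poles. Several routine steps follow \cite{Raghava}: the removal of a linear term by interpolation, the limit \(x\to0^+\), the growth bound for the product formula, and the deductions from the partial fractions in Theorems~\ref{thm:J} and~\ref{thm:averages}. We include their proofs.

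\subsection{Background and notation}
We write \(\HH\) for the open upper half plane, \(\ii\) for the imaginary unit, and \(\beta=1-1/a\). Jacobi's identity \cite[Theorem~357]{HW} states that
\begin{equation}\label{eq:jacobi}
 G(v)=\sum_{j\ge0}\rho_je^{-\lambda_jv},\qquad
 \rho_j=(-1)^j(2j+1),\quad \lambda_j=1+\frac{j(j+1)}2 .
\end{equation}

Besides the theorems of Hurwitz, Hadamard and Montel, we use the textbook representation of meromorphic Pick functions \cite[Chapter~VII]{Levin}, as does \cite{Raghava}. Let \(R\) be meromorphic in \(\CC\) and real on the real axis, with all its poles \(-u_i\) negative, and let \(\im R\ge0\) on \(\HH\). Then
\begin{equation}\label{eq:pick}
 R(z)=R(0)+cz+\sum_i\frac{w_iz}{z+u_i},\qquad
 c\ge0,\quad w_i>0,\quad \sum_i\frac{w_i}{u_i}<\infty,
\end{equation}
where the sum may be finite or empty.

\section{Lambert series and clockwise curves}\label{sec:curves}

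Fix \(t>0\) and call the points \(z_j=e^{\lambda_jt}\) the \emph{nodes}. Inserting \eqref{eq:jacobi} in \eqref{eq:A} for \(|z|<e^t\) and summing over \(m\) gives
\begin{equation}\label{eq:lambert}
 A_x(z)=\sum_{j\ge0}\frac{\rho_j\,e^{-\lambda_jtx}}{1-ze^{-\lambda_jt}}\qquad(x>0).
\end{equation}
This series provides the continuation, and away from the nodes it is analytic in \((x,t,z)\). At \(z_j\) it has a simple pole with residue \(-\rho_jz_j^{1-x}\), so
\begin{equation}\label{eq:nodes}
 (A_x/A_y)(z_j)=z_j^{\,y-x}.
\end{equation}

For the rest of this section fix \(z\in\HH\). Put \(\theta=\arg z\in(0,\pi)\) and \(S=\{w\ne0:0\le\arg w\le\theta\}\). We call a continuous curve \(f:[0,1]\to\CC\setminus\{0\}\) \emph{clockwise} if a continuous branch of \(\arg f\) is nonincreasing and drops by at most \(\theta\) over \([0,1]\). Such a curve satisfies
\begin{equation}\label{eq:S}
 f(x)/f(y)\in S,\qquad zf(y)/f(x)\in S\qquad(0\le x\le y\le1).
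\end{equation}

\begin{lemma}\label{lem:turn}
Let \(f\) be clockwise, let \(b\) be real, and let \(g\in C^1[0,1]\) satisfy
\[
 g'+bg=f,\qquad g(0)=zg(1).
\]
Then \(\im(g/f)>0\) on \([0,1]\), and \(g\) is clockwise.
\end{lemma}

\begin{proof}
Integrate \((e^{bs}g(s))'=e^{bs}f(s)\) over \([0,x]\) and over \([x,1]\). The boundary condition gives
\[
 (1-ze^{-b})\,\frac{g(x)}{f(x)}
 =\int_0^xe^{b(s-x)}\,\frac{f(s)}{f(x)}\,ds
 +\int_x^1e^{b(s-x-1)}\,\frac{zf(s)}{f(x)}\,ds .
\]
Both integrands lie in \(S\) by \eqref{eq:S}. Since \(\theta<\pi\), so does the right side. The number \(1-ze^{-b}\) is the sum of \(1\) and a number of argument \(\theta-\pi\), so its argument lies in \((\theta-\pi,0)\). Therefore \(g(x)\ne0\) and
\[
 0<\arg\bigl(g(x)/f(x)\bigr)<\pi .
\]
It follows that \((\arg g)'=\im(g'/g)=\im(f/g)<0\). The total drop of \(\arg g=\arg f+\arg(g/f)\) is thus positive and less than \(\theta+\pi\). It is congruent to \(\theta\) modulo \(2\pi\) because \(g(0)=zg(1)\). Hence it equals \(\theta\).
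\end{proof}

For a nonempty finite set \(B\) of real numbers define
\[
 F_B(x)=\sum_{b\in B}\frac{e^{-bx}}{1-ze^{-b}}\prod_{c\in B\setminus\{b\}}\frac1{c-b}\qquad(0\le x\le1).
\]

\begin{proposition}\label{prop:sector}
Every \(F_B\) is clockwise, and the inequalities \eqref{eq:sector} hold.
\end{proposition}

\begin{proof}
If \(B\) has one element, then \(F_B\) has constant argument. Otherwise, for each \(b\in B\),
\begin{equation}\label{eq:rec}
 F_B'+bF_B=F_{B\setminus\{b\}},\qquad F_B(0)=zF_B(1).
\end{equation}
The first identity holds term by term. For the second, \(F_B(0)-zF_B(1)\) is the sum of the residues of \(\prod_{c\in B}(s+c)^{-1}\), which vanishes because this function is \(O(s^{-2})\) at infinity. By Lemma~\ref{lem:turn} and induction, \(F_B\) is clockwise.

Now take \(B=\{t\lambda_0,\dots,t\lambda_n\}\). Since \(2(\lambda_l-\lambda_j)=(l-j)(l+j+1)\), we have
\[
 \prod_{0\le l\le n,\ l\ne j}2(\lambda_l-\lambda_j)=\frac{(n-j)!\,(n+j+1)!}{\rho_j},
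\]
and therefore
\begin{equation}\label{eq:approx}
 \Bigl(\frac t2\Bigr)^n n!\,(n+1)!\,F_B(x)
 =\sum_{j=0}^np_{j,n}\,\frac{\rho_j\,e^{-\lambda_jtx}}{1-ze^{-\lambda_jt}},
 \qquad p_{j,n}=\prod_{l=1}^j\frac{n+1-l}{n+1+l}.
\end{equation}
Here \(0<p_{j,n}\le1\), and \(p_{j,n}\to1\) as \(n\to\infty\). For \(x>0\) the right side tends to \(A_x(z)\) by dominated convergence. It satisfies the inequalities \eqref{eq:sector} by \eqref{eq:S}, and hence so does the limit.
\end{proof}

\section{Zeros and interlacing}\label{sec:zeros}

\begin{lemma}\label{lem:zeros}
For \(0<x\le1\), every zero of \(A_x\) is negative and simple. If \(0<x_1<x_2\le1\), then \(A_{x_1}\) and \(A_{x_2}\) have no common zero.
\end{lemma}

\begin{proof}
We begin with a local observation. Let \(h\not\equiv0\) be holomorphic near a point \(\zeta\) with \(\im\zeta\ge0\). If \(h(\zeta)=0\) and \(\im h\ge0\) at the nearby points of \(\HH\), then \(\zeta\) is real and \(h'(\zeta)>0\). Indeed, write \(h(z)\sim c(z-\zeta)^m\). The inequality \(\im(ce^{\ii m\phi})\ge0\) cannot hold for all \(\phi\), and it holds for all \(\phi\in(0,\pi)\) only if \(m=1\) and \(c>0\).

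Let \(A_x(\zeta)=0\). By conjugation we may assume \(\im\zeta\ge0\). The point \(\zeta\) is not a node, and \(\zeta\ne0\) because \(A_x(0)=G(tx)>0\). The analytic function \(y\mapsto A_y(\zeta)\) on \((0,\infty)\) has isolated zeros, since \eqref{eq:lambert} gives \(e^{ty}A_y(\zeta)\to1/(1-\zeta e^{-t})\ne0\) as \(y\to\infty\).

Take any \(y\in(0,1]\) with \(A_y(\zeta)\ne0\), and put \(h=(y-x)A_x/A_y\). By \eqref{eq:sector} the observation applies to \(h\). So \(\zeta\) is a simple real zero, and
\begin{equation}\label{eq:sign}
 (y-x)\,A_x'(\zeta)/A_y(\zeta)>0 .
\end{equation}
It also applies to \(-h(z)/z\) if \(y>x\), and to \(-zh(z)\) if \(y<x\). In either case we get \(\zeta<0\).

Finally, suppose that \(A_{x_1}(\zeta)=A_{x_2}(\zeta)=0\). By \eqref{eq:sign} with \(x=x_1\), the function \(y\mapsto A_y(\zeta)\) takes both signs on \((0,x_2)\). By \eqref{eq:sign} with \(x=x_2\), it does not. This is a contradiction.
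\end{proof}

\begin{theorem}\label{thm:zeros}
Let \(t>0\).
\begin{enumerate}
\item For \(0<x\le1\), the zeros of \(A_x\) are simple and form an infinite sequence \(0>\zeta_1(x)>\zeta_2(x)>\cdots\).
\item For \(0<x<y\le1\),
\[
 0>\zeta_1(x)>\zeta_1(y)>\zeta_2(x)>\zeta_2(y)>\cdots .
\]
In particular every \(\zeta_i\) decreases strictly on \((0,1]\).
\item The zeros depend continuously on \((x,t)\). As \(x\to0^+\) we have \(\zeta_1(x)\to0\) and \(\zeta_{i+1}(x)\to\zeta_i(1)\).
\item The series \(\sum_i1/|\zeta_i(x)|\) converges, and
\[
 A_x(z)=G(tx)\,\frac{\prod_{i\ge1}\bigl(1-z/\zeta_i(x)\bigr)}{\prod_{j\ge0}(1-z/z_j)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let \(0<x<y\le1\) and \(R=A_x/A_y\). By Lemma~\ref{lem:zeros} and \eqref{eq:nodes}, the zeros of \(R\) are exactly those of \(A_x\), and its poles \(-u_1>-u_2>\cdots\) are exactly the zeros of \(A_y\). By \eqref{eq:sector}, \(R\) has the form \eqref{eq:pick}, with \(R(0)>0\). At the nodes \(cz_j\le R(z_j)=z_j^{\,y-x}\), so \(c=0\) and
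\begin{equation}\label{eq:R}
 R(z)=R(0)+\sum_i\frac{w_iz}{z+u_i}.
\end{equation}
A finite sum would be bounded on \((0,\infty)\), whereas \(R(z_j)\to\infty\). So \(A_y\) has infinitely many zeros, for every \(y\in(0,1]\).

(ii) Each term of the sum in \eqref{eq:R} has positive derivative on the real axis. Thus \(R\) increases strictly from \(-\infty\) to \(R(0)>0\) on \((-u_1,0]\), and from \(-\infty\) to \(+\infty\) on each interval \((-u_{i+1},-u_i)\). Each of these intervals therefore contains exactly one zero of \(A_x\).

(iii) Suppose that functions holomorphic in \(\re z<1\), with only negative zeros, converge locally uniformly to a function whose zeros \(0\ge\xi_1>\xi_2>\cdots\) are simple. Hurwitz's theorem, applied in the disc with diameter \([\frac12(\xi_i+\xi_{i+1}),\frac12]\), shows that their \(i\)-th zero from the right tends to \(\xi_i\). This proves the continuity. It also gives the limits, because \(0<G(v)\le(1-e^{-v})^3\) and hence
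\[
 A_x(z)=G(tx)+zA_{x+1}(z)\longrightarrow zA_1(z)\qquad(x\to0^+).
\]

(iv) By \eqref{eq:lambert}, the function
\[
 A_x(z)\prod_{j\ge0}(1-z/z_j)=\sum_{j\ge0}\rho_jz_j^{-x}\prod_{l\ne j}(1-z/z_l)
\]
is entire and has the same zeros as \(A_x\). Since \(\log(1+s)\le\sqrt s\) for \(s\ge0\), its modulus is at most \(C\exp\bigl(|z|^{1/2}\sum_lz_l^{-1/2}\bigr)\). Its order is less than one, and Hadamard's theorem gives the product.
\end{proof}

\section{Partial fractions and the motion of the poles}\label{sec:motion}

From now on \(t=-a\log q\). We put \(v_i=-\zeta_i(1/a)\) and \(u_i=-\zeta_i(1)\), and regard these numbers as functions of \(q\).

\begin{theorem}\label{thm:J}
Let \(a\ge2\) and \(0<q<1\).
\begin{enumerate}
\item The function \(J\) has simple zeros at the \(-v_i\), simple poles at the \(-u_i\), and no other zeros or poles. They satisfy \(0<v_1<u_1<v_2<u_2<\cdots\).
\item For certain \(w_i>0\) with \(\sum_iw_i/u_i<\infty\),
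\begin{equation}\label{eq:pf}
 J(z)=T+\sum_{i\ge1}\frac{w_iz}{z+u_i}.
\end{equation}
\item On \(\HH\) we have \(0<\arg J(z)<\arg z\). On \([0,\infty)\) the function \(J(s)\) is positive and increasing, and \(J(s)/s\) decreases for \(s>0\). For \(z_j\le s\le z_l\),
\[
 \max\bigl(z_j^\beta,\,sz_l^{\beta-1}\bigr)\le J(s)\le\min\bigl(z_l^\beta,\,sz_j^{\beta-1}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are the case \(x=1/a\), \(y=1\) of the preceding proof. For \(z\in\HH\), each \(z/(z+u_i)\) has argument in \((0,\arg z)\). Since \(T>0\), the same holds for \(J(z)\). Positivity and the two monotonicity statements hold term by term in \eqref{eq:pf}. They give the last bounds because \(J(z_j)=z_j^\beta\) by \eqref{eq:nodes}.
\end{proof}

\begin{theorem}\label{thm:motion}
Let \(i\ge1\).
\begin{enumerate}
\item The function \(u_i\) is real analytic on \((0,1)\), and \(u_i'(q)\le-au_i(q)/q\).
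\item It tends to \(\infty\) as \(q\to0^+\) and to \(0\) as \(q\to1^-\).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Analyticity follows from Theorem~\ref{thm:zeros} and the implicit function theorem. Fix \(z\in\HH\), and differentiate \eqref{eq:rec} with respect to the element \(b\) of \(B\). Since \(F_{B\setminus\{b\}}\) does not involve \(b\), the function \(g=-\partial_bF_B\) satisfies
\[
 g'+bg=F_B,\qquad g(0)=zg(1).
\]
Lemma~\ref{lem:turn} gives \(\im(\partial_bF_B/F_B)<0\). So the argument of \(F_B(1)\) decreases as any element of \(B\) increases.

Take \(B=\{t(\lambda_j-1):0\le j\le n\}\). Its elements are nondecreasing in \(t\), and their differences are those used in \eqref{eq:approx}. Hence \(F_B(1)\) is a positive multiple of
\[
 H_n(z,t)=\sum_{j=0}^n\frac{p_{j,n}\,\rho_j}{e^{t(\lambda_j-1)}-z},
\]
and \(\im(\partial_tH_n/H_n)\le0\). By dominated convergence \(H_n\to H\) and \(\partial_tH_n\to\partial_tH\), where \(H(z,t)=e^tA_1(e^tz)\). As \(H\) has no zeros in \(\HH\), we obtain \(\im(\partial_tH/H)\le0\) there.

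The point \(\xi(t)=-e^{-t}u_i\) is a simple zero of \(H(\cdot,t)\). Therefore
\[
 \lim_{\epsilon\to0^+}\epsilon\,\frac{\partial_tH}{H}(\xi+\ii\epsilon,t)
 =\frac{\partial_tH}{\ii\,\partial_zH}(\xi,t)=\ii\,\xi'(t),
\]
and \(\xi'(t)\le0\). So \(q^au_i=-\xi\) is nonincreasing in \(q\), which is the stated inequality.

(ii) The first limit holds because \(q^au_i\) is positive and nonincreasing. For the second, fix \(s>1\) and let \(t\to0^+\). If \(z_j\le s<z_{j+1}\), then \(j=O(t^{-1/2})\) and \(z_{j+1}/z_j=e^{(j+1)t}\to1\). So \(J(s)\to s^\beta\) by Theorem~\ref{thm:J}(iii).

Suppose that some \(u_i\) decreases to a limit \(\delta>0\), and take the least such \(i\). For \(q\) near \(1\), the function \(J\) has no pole in the domain \(\Omega=\{\re z>-\delta,\ |z|>\delta/2\}\). For \(z\) in a compact set \(K\subset\Omega\) we have \(|z/(z+u)|\le C_K/(1+u)\) whenever \(u\ge0\) and \(-u\notin\Omega\). By \eqref{eq:pf},
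\[
 |J(z)|\le C_KJ(1)\le C_KJ(z_0)=C_Ke^{\beta t}\qquad(z\in K).
\]
By Montel's theorem, a subsequence converges to a holomorphic function on \(\Omega\) which equals \(s^\beta\) for large real \(s\). This is impossible, since \(\Omega\) contains a circle about the origin and \(0<\beta<1\).
\end{proof}

\section{Root-of-unity averages}\label{sec:averages}

By Theorem~\ref{thm:motion} there is a unique \(q_i\in(0,1)\) with \(u_i(q_i)=1\). These points are the zeros of \(q\mapsto A_1(-1)\). For fixed \(q\) the \(u_i\) increase strictly to infinity, so \(q_1<q_2<\cdots\) and \(q_i\to1\). Since \(u_i(q)<1\) exactly when \(q_i<q\), the poles of \(J(\cdot,q)\) in \(|z|<1\) are as many as the points \(q_i\) in \((0,q)\).

\begin{theorem}\label{thm:averages}
Let \(a\ge2\) and \(d\ge1\).
\begin{enumerate}
\item Unless \(d\) is even and \(q\) is one of the \(q_i\),
\begin{equation}\label{eq:W}
 W_d=T+\sum_{i\ge1}\frac{w_i}{1-(-u_i)^d}.
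\end{equation}
\item For odd \(d\), the average \(W_d\) is real analytic on \((0,1)\) and exceeds \(T\) there.
\item For even \(d\), it is real analytic apart from a simple pole at each \(q_i\), and
\[
 \Res_{q=q_i}W_d=-\frac{w_i(q_i)}{d\,u_i'(q_i)}>0 .
\]
\item If \(q\) is none of the \(q_i\), then \(W_d\) converges geometrically to \(T+\sum_{u_i<1}w_i\) as \(d\to\infty\). This limit equals \(T\) if and only if \(q<q_1\).
\item For \(q<q_1\) we have \(W_2<W_4<\cdots<T<\cdots<W_3<W_1\), and \(W_d-T\sim(-1)^{d-1}w_1u_1^{-d}\) as \(d\to\infty\).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The geometric series gives \(\frac1d\sum_{\omega^d=1}\omega/(\omega+u)=1/(1-(-u)^d)\) for \(|u|<1\), and hence as an identity of rational functions. Apply it to each term of \eqref{eq:pf}.

(ii) On the unit circle \(A_1\) can vanish only at \(-1\). So \(J(\omega,q)\) is analytic in \(q\) for every root of unity \(\omega\ne-1\). For odd \(d\) all terms in \eqref{eq:W} are positive.

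(iii) Only the summand \(J(-1,q)/d\) can be singular, and only at the \(q_i\). Write \(N=A_{1/a}\) and \(D=A_1\). At \((z,q)=(-1,q_i)\), differentiating \(D(-u_i(q),q)=0\) gives \(\partial_qD=u_i'\,\partial_zD\ne0\). Taking residues in \eqref{eq:pf} gives \(N/\partial_zD=-w_i\) at the same point. Hence \(N/\partial_qD=-w_i/u_i'\), which is positive by Theorem~\ref{thm:motion}.

(iv) For \(u\ge U>1\) we have \(|1-(-u)^d|\ge u^d-1\ge u\,U^{d-1}(1-1/U)\). So the terms of \eqref{eq:W} with \(u_i\ge U\) contribute \(O(U^{-d})\). Take for \(U\) the least \(u_i\) above \(1\). Each of the finitely many other terms equals \(w_i+O(u_i^d)\).

(v) Here all \(u_i>1\). The \(i\)-th term of \eqref{eq:W} is \(w_i/(u_i^d+1)\) for odd \(d\) and \(-w_i/(u_i^d-1)\) for even \(d\), which gives the ordering. The estimate in (iv) with \(U=u_2\) shows that the first term dominates.
\end{proof}

\begin{remark}
The exponent three enters the sector inequality only through \eqref{eq:approx}: Jacobi's coefficients \(\rho_j\) are limits of normalized divided-difference weights at their own exponents \(\lambda_j\). The integrality of \(a\) is never used, so the proofs also cover real \(a>1\), as in \cite[Remark~9.3]{Raghava}.
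\end{remark}

\end{document}
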